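\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\ccm}{ccm}

\begin{document}

\title[The center of mass of Koebe polyhedra]{Centering Koebe polyhedra at their centers of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every combinatorial class of convex polyhedra contains Koebe polyhedra, that is, members whose edges touch the unit sphere. L\'angi proved that many centers of such a polyhedron can be moved to the origin by a M\"obius transformation, and asked whether the center of mass of the solid is one of them. We show that the answer is negative: it fails for the pyramid over a $k$-gon for every $k\ge 4$. On the other hand, the answer is affirmative for all simplicial polyhedra, which supplies the missing endpoint in L\'angi's theorem, for all simple polyhedra, and for all but an exponentially small proportion of the classes with a given number of edges. We also prove, with no exceptions, the statement in mechanics that motivated the question: every combinatorial class contains a homogeneous polyhedron with a static equilibrium point on each of its faces, edges and vertices. The proofs study the volume of a Koebe polyhedron as a function on hyperbolic space.
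\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A convex polyhedron in $\RR^3$ is called a \emph{Koebe polyhedron} if each of its edges touches the unit sphere $\Sph^2$ centered at the origin $o$. The following form of the Circle Packing Theorem goes back to Koebe, Andreev and Thurston; see Brightwell and Scheinerman \cite{BS}, Schramm \cite{Schramm}, and, for this formulation, \cite[Theorem 1]{Springborn}.

\begin{thm}\label{thm:Koebe}
Every combinatorial class of convex polyhedra contains a Koebe polyhedron. It is unique up to projective transformations that preserve $\Sph^2$ and keep the polyhedron bounded.
\end{thm}

These transformations act on $\Sph^2$ as M\"obius transformations, and it is natural to use them to move some center of the polyhedron to $o$. Springborn \cite{Springborn} proved that this is possible, in an essentially unique way, for the barycenter of the tangency points. L\'angi \cite{Langi} considered centers of the polyhedron itself. Let $\cm_k(P)$ denote the center of mass of the $k$-skeleton of $P$, so that $\cm_3(P)$ is the center of mass of the homogeneous solid. For simplicial $P$, let $\ccm(P)$ be its circumcenter of mass \cite{TT}.

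\begin{thm}[L\'angi]\label{thm:Langi}
For each of the following centers, every combinatorial class contains a Koebe polyhedron for which this center is $o$: the points $\cm_0$, $\cm_1$, $\cm_2$, the center of the smallest ball containing the polyhedron, and the center of a largest ball contained in it. For simplicial classes the same holds for $\lambda\cm_3+(1-\lambda)\ccm$, whenever $0\le\lambda<1$.
\end{thm}

The point $\cm_3$ is absent from this list even in the simplicial case, and Problem~1 of \cite{Langi} asks whether every class contains a Koebe polyhedron $P$ with $\cm_3(P)=o$. We call a class \emph{exceptional} if it contains no such polyhedron.

The question comes from mechanics. Let $z$ be an interior point of $P$, let $F$ be a face, edge or vertex of $P$, and let $q$ be the orthogonal projection of $z$ onto the affine hull of $F$. We say that $F$ \emph{carries a nondegenerate equilibrium point} with respect to $z$ if $q$ is in the relative interior of $F$, and the plane through $q$ perpendicular to $q-z$ meets $P$ exactly in $F$. In the terminology of Domokos, Kov\'acs, L\'angi, Reg\H{o}s and Varga \cite{balancing}, $P$ has \emph{mechanical complexity zero} if all its faces, edges and vertices carry such a point with respect to $\cm_3(P)$. They constructed a polyhedron of complexity zero for every feasible pair of face and vertex numbers (see also the survey \cite{LV}). They also observed that a Koebe polyhedron with $\cm_3(P)=o$ has complexity zero. Thus, an affirmative answer to L\'angi's problem would give such a polyhedron in every combinatorial class. As far as we know, both the problem and this consequence have remained open.

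The aim of this paper is to settle both. Our first result shows that the consequence is true.

\begin{thm}\label{thm:equilibria}
For every $\varepsilon>0$, every combinatorial class of convex polyhedra contains a Koebe polyhedron $P$ with $|\cm_3(P)|<\varepsilon$ such that each face, edge and vertex of $P$ carries a nondegenerate equilibrium point with respect to $\cm_3(P)$. In particular, every class contains a polyhedron of mechanical complexity zero.
\end{thm}

The second one shows that $\varepsilon$ cannot be removed, and so the answer to the problem is negative.

\begin{thm}\label{thm:pyramids}
For every $k\ge4$, the class of the pyramid over a $k$-gon is exceptional.
\end{thm}

Nevertheless, exact centering is possible in most classes.

\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] No class of simplicial polyhedra is exceptional. Hence the last statement of Theorem~\ref{thm:Langi} holds for all $0\le\lambda\le1$.
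\item[(b)] No class of simple polyhedra is exceptional.
\item[(c)] There is a constant $\vartheta<1$ such that the proportion of exceptional classes among the classes with $N$ edges is $O(\vartheta^N)$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} follows from a necessary condition for a class to be exceptional, Lemma~\ref{lem:tree}. We do not obtain a complete list of the exceptional classes.

Section~\ref{sec:prelim} contains the notation, an outline of the method, and an expansion of the volume on which Theorems~\ref{thm:equilibria} and~\ref{thm:main} rest. We prove Theorem~\ref{thm:equilibria} in Section~\ref{sec:equilibria} and Theorem~\ref{thm:pyramids} in Section~\ref{sec:pyramids}. Section~\ref{sec:tree} is devoted to Lemma~\ref{lem:tree}, from which we deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. We close with remarks and questions in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

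\subsection{The Koebe polyhedra of a class}\label{subsec:family}

We equip $\RR^4$ with the form $\langle x,y\rangle=x_1y_1+x_2y_2+x_3y_3-x_4y_4$, and set $\HH^3=\{p:\langle p,p\rangle=-1,\ p_4>0\}$. Fix a Koebe polyhedron $P$, and let $C$ be the cone generated by $P\times\{1\}$. Let $v_i$ be the generators of the extreme rays of $C$, and $f_j$ the outer normals of its facets, normalized by $\langle v_i,v_i\rangle=\langle f_j,f_j\rangle=1$. They correspond to the vertices and the faces of $P$. We write $i\sim j$ if the $i$th vertex lies on the $j$th face. For $p\in\HH^3$ put
\[
a_i(p)=-\langle v_i,p\rangle,\qquad g_j(p)=-\langle f_j,p\rangle .
\]
These are the hyperbolic sines of the signed distances of $p$ from the planes $V_i=\{a_i=0\}$ and $F_j=\{g_j=0\}$. The ideal boundaries of these planes are the \emph{vertex circles} and the \emph{face circles} of $P$. Set
\[
\Omega=\{p: a_i(p)>0\text{ for all }i\},\qquad D=\{p\in\Omega: g_j(p)>0\text{ for all }j\}.
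\]

We use the standard description of this configuration (see \cite{BS,Langi}). The vertex circles form a packing, and so do the face circles. The planes $V_i$ and $F_j$ meet if and only if $i\sim j$, and then they are orthogonal. The closure $\overline D$ of $D$ in $\HH^3$ is a convex ideal polyhedron with one face on each $V_i$ and each $F_j$. Its ideal vertices are the tangency points of the edges of $P$.

For $p\in\Omega$, define
\[
P_p=\{x\in C:\langle x,p\rangle=-1\}-p .
\]
This is a polyhedron in the Euclidean space $p^\perp=T_p\HH^3$, with vertices $v_i/a_i(p)-p$. Applying a Lorentz transformation that maps $p$ to $(0,0,0,1)$, we see that $P_p$ is a Koebe polyhedron. By Theorem~\ref{thm:Koebe}, every Koebe polyhedron in the class of $P$ is the image of some $P_p$ under a linear isometry.

In $P_p$, the tangent segments from the $i$th vertex to the sphere have length $1/a_i$. The $j$th face has inradius $(1+g_j^2)^{-1/2}$, and its plane is at signed distance $g_j(1+g_j^2)^{-1/2}$ from the origin. The area of a face is its inradius times the sum of the tangent lengths of its vertices. Hence the function $W(p)=\vol(P_p)$ satisfies
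\begin{equation}\label{eq:volume}
W=\frac13\sum_{i\sim j}\frac1{a_i}\cdot\frac{g_j}{1+g_j^2}.
\end{equation}

The next lemma is a form of a known fact about sections of convex cones; see Izmestiev \cite[Lemma 4.5]{Izmestiev} and Klartag \cite{Klartag}.

\begin{lem}\label{lem:gradient}
On $\Omega$ we have $\grad\log W(p)=4\cm_3(P_p)$. In particular, the class of $P$ is exceptional if and only if $W$ has no critical point.
\end{lem}

\begin{proof}
Triangulate $P$ without new vertices. If $\Delta$ is the index set of a tetrahedron of the triangulation, then the volume of the corresponding tetrahedron in $P_p$ is
\begin{equation}\label{eq:simplex}
W_\Delta(p)=\frac{|\det(v_i:i\in\Delta)|}{6\prod_{i\in\Delta}a_i(p)}.
\end{equation}
The vector $-\grad\log a_i=v_i/a_i-p$ is the $i$th vertex of $P_p$. Thus $\grad W_\Delta$ equals $4W_\Delta$ times the center of mass of this tetrahedron. It remains to sum over $\Delta$.
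\end{proof}

\subsection{Idea of the proof}\label{subsec:idea}

Regarding a center as a vector field on $\HH^3$, and examining it on horospheres around the tangency points, is the approach of \cite{Langi}, which builds on the variational argument of \cite{Springborn}. We add to it the observation of Lemma~\ref{lem:gradient}, that for $\cm_3$ this field is a gradient.

It turns out that each tangency point behaves like a saddle point of $W$ at infinity. Along a suitable curve tending to it, the center of mass approaches the origin much faster than the edges and faces of $P_p$ shrink, and this gives Theorem~\ref{thm:equilibria}. If $W$ has no critical point, then every mountain pass between two planes $V_i$, or between two planes $F_j$, must occur at infinity. This forces the edges of $P$ to be arranged in a special way, which we rule out in the cases of Theorem~\ref{thm:main}. For pyramids we solve the critical point equations directly.

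\subsection{Basic tools}\label{subsec:tools}

Let $e$ be an edge of $P$. We pass to the half space model $\{(x,y,t):t>0\}$, with the tangency point of $e$ at infinity. After a similarity, the planes of the two endpoints of $e$ are $x=\pm1$, and the planes of the two faces containing $e$ are $y=\pm b$ for some $b>0$. We call this the \emph{picture of $e$}.

In this picture, the functions $a_i$ and $g_j$ of the four vertical planes are $(1\mp x)/t$ and $(b\mp y)/t$. For a hemisphere with center $(\xi,\eta,0)$ and radius $r$, the corresponding function is
\begin{equation}\label{eq:hemisphere}
\frac{t^2+(x-\xi)^2+(y-\eta)^2-r^2}{2rt}.
\end{equation}
We denote the radii of the vertex circles by $r_i$, and those of the face circles by $\rho_j$. Let $R=[-1,1]\times[-b,b]$. For large $t_0$, the part of $\overline D$ above height $t_0$ is $R\times[t_0,\infty)$.

Let $v$ be an endpoint of $e$, of degree $d$. The $d-2$ faces at $v$ that do not contain $e$ have circles whose diameters tile a side of $R$ of length $2b$. So their radii add up to $b$. Likewise, for either face containing $e$, the radii of its vertices not on $e$ add up to $1$.

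The hemispherical faces of $\overline D$ project to polygons that tile $R$, each inscribed in the corresponding circle. Cut each polygon into triangles from the center of its circle. The triangles based on the boundary of $R$ are degenerate, and the others pair up into right kites of area $r_i\rho_j$. Therefore
\begin{equation}\label{eq:kites}
\sum r_i\rho_j=4b,
\end{equation}
where the sum is over the pairs $i\sim j$ for which neither plane is vertical.

\begin{defn}\label{defn:weight}
The number $b(e)=b$ is the \emph{weight} of $e$. For an endpoint $v$ of $e$, let $s(e,v)=\sum(\rho_j/b)^3$, the sum taken over the faces at $v$ that do not contain $e$. If $v$ and $w$ are the endpoints of $e$, we set
\[
\sigma(e)=b(e)^2\bigl(1+s(e,v)+s(e,w)\bigr).
\]
\end{defn}

These numbers depend only on the combinatorial class. If $v$ has degree $d$, then
\begin{equation}\label{eq:sbound}
(d-2)^{-2}\le s(e,v)\le1,\qquad\text{and } s(e,v)=1 \text{ if and only if } d=3.
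\end{equation}

\begin{lem}\label{lem:expansion}
In the picture of $e$, put $u=t^{-2}$. Let $s_1$ and $s_2$ be the values of $s(e,\cdot)$ at the endpoints with planes $x=1$ and $x=-1$, respectively. Then, for small $u$,
\begin{equation}\label{eq:expansion}
\log W=\log\frac{8b}{3(1-x^2)}+uH(x,y,u),
\end{equation}
where $H$ is real analytic in a neighborhood of $R\times\{0\}$, and
\[
H(x,y,0)=2(1-x^2-y^2)-\frac{2b^2}{3}\bigl(1+(1+x)s_1+(1-x)s_2\bigr).
\]
\end{lem}

\begin{proof}
For the two vertical face planes,
\[
\frac{g_j}{1+g_j^2}=\frac1t\cdot\frac{b\mp y}{1+u(b\mp y)^2}.
\]
For a face circle with center $(\xi_j,\eta_j)$, put $Q_j=(x-\xi_j)^2+(y-\eta_j)^2-\rho_j^2$. By (\ref{eq:hemisphere}),
\[
\frac{g_j}{1+g_j^2}=\frac{2\rho_j}{t}\cdot\frac{1+uQ_j}{(1+uQ_j)^2+4\rho_j^2u}
=\frac{2\rho_j}{t}\Bigl(1-u(Q_j+4\rho_j^2)+O(u^2)\Bigr).
\]
Similarly, for a vertex not on $e$, $1/a_i$ equals $2r_i/t$ times a function of the form $1+O(u)$. Substituting into (\ref{eq:volume}), we see that $(1-x^2)W$ is a sum of rational functions of $x,y,u$ whose denominators equal $1$ at $u=0$. So it is analytic near $R\times\{0\}$.

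Consider the endpoint with $a_i=(1-x)/t$. Its face circles have $\xi_j=1$, and their diameters tile $[-b,b]$. Thus $\sum2\rho_j=2b$, and
\[
\sum2\rho_j\Bigl((y-\eta_j)^2+\frac{\rho_j^2}3\Bigr)=\int_{-b}^b(y-\eta)^2\,d\eta=2by^2+\frac23b^3 .
\]
Together with $(b-y)^3+(b+y)^3=2b^3+6by^2$, this shows that the contribution of this vertex to (\ref{eq:volume}) is
\[
\frac1{3(1-x)}\Bigl(4b-u\Bigl(8by^2+\frac83b^3+\frac{16}3b^3s_1+2b(1-x)^2\Bigr)+O(u^2)\Bigr).
\]
The contribution of the other endpoint is obtained by replacing $x$ with $-x$ and $s_1$ with $s_2$. By (\ref{eq:kites}), the remaining vertices contribute
\[
\frac u3\Bigl(2(b-y)+2(b+y)+4\sum r_i\rho_j\Bigr)+O(u^2)=\frac{20b}3u+O(u^2).
\]
Adding these, we get $\frac3{8b}(1-x^2)W=1+uH(x,y,0)+O(u^2)$, with $H(x,y,0)$ as stated.
\end{proof}

\begin{rem}\label{rem:saddle}
By (\ref{eq:expansion}), for all small $u\ge0$ the function $\log W$ is strictly convex in $x\in(-1,1)$. For all small $u>0$ it is strictly concave in $y\in[-b,b]$. For $u>0$, its partial derivatives with respect to $x$ and $y$ vanish if and only if
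\[
\frac{2x}{1-x^2}+u\,\partial_xH=0,\qquad\partial_yH=0 .
\]
At $u=0$ this system has the solution $x=y=0$, with Jacobian determinant $-8$. By the Implicit Function Theorem it has an analytic solution $(x(u),y(u))$ with $x(0)=y(0)=0$. Let $p_e(u)\in D$ be the corresponding point, and let $\Lambda_e(u)=\log W(p_e(u))$. Then $\Lambda_e$ is analytic at $0$, and
\begin{equation}\label{eq:saddle}
\Lambda_e(0)=\log\frac{8b(e)}3,\qquad\Lambda_e'(0)=H(0,0,0)=\frac23\bigl(3-\sigma(e)\bigr).
\end{equation}
Since $t\,\partial_t=-2u\,\partial_u$, the hyperbolic length of the gradient at $p_e(u)$ is
\begin{equation}\label{eq:smallgrad}
|\grad\log W(p_e(u))|=2u\,|\Lambda_e'(u)| .
\end{equation}
\end{rem}

\section{Proof of Theorem~\ref{thm:equilibria}}\label{sec:equilibria}

We start with a quantitative version of the observation from \cite{balancing} quoted in the introduction.

\begin{lem}\label{lem:margin}
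Let $z$ be an interior point of a Koebe polyhedron $P$. If $|z|$ is smaller than the tangent length of every vertex and the inradius of every face, then every face, edge and vertex of $P$ carries a nondegenerate equilibrium point with respect to $z$.
\end{lem}

\begin{proof}
The projection of $o$ onto the plane of a face is the incenter of the face. The projection of $z$ is within distance $|z|$ of it, so it lies in the relative interior of the face.

Let $x$ be a vertex with tangent length $\ell$, and let $n$ be the unit vector pointing from $x$ along an edge. The tangency point $x+\ell n$ is orthogonal to $n$. Hence $(x-z)\cdot n=-\ell-z\cdot n<0$. This holds for every edge at $x$, so the plane through $x$ perpendicular to $x-z$ meets $P$ only in $x$.

Finally, consider an edge with tangency point $q_0$. The projection $q$ of $z$ onto its line satisfies $|q-q_0|\le|z|$, so it lies in the relative interior of the edge. Take a face containing the edge, with inradius $\rho$, and let $n$ be the inner unit normal of the edge within this face. The incenter $q_0+\rho n$ is orthogonal to $n$, and therefore
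\[
(q-z)\cdot n=(q_0-z)\cdot n=-\rho-z\cdot n<0 .
\]
This holds for both faces, so the plane through $q$ perpendicular to $q-z$ meets $P$ exactly in the edge.
\end{proof}

Now choose any edge $e$, put $p=p_e(t^{-2})$, and let $t\to\infty$. By Lemma~\ref{lem:gradient} and (\ref{eq:smallgrad}), we have $|\cm_3(P_p)|=O(t^{-2})$. By (\ref{eq:hemisphere}), all the numbers $a_i(p)$ and $g_j(p)$ are $O(t)$. Hence all tangent lengths $1/a_i$ and all inradii $(1+g_j^2)^{-1/2}$ of $P_p$ are at least $c_0/t$, with $c_0>0$ independent of $t$. For large $t$, Lemma~\ref{lem:margin} applies with $z=\cm_3(P_p)$, and $|z|<\varepsilon$. This proves Theorem~\ref{thm:equilibria}.

\section{Proof of Theorem~\ref{thm:pyramids}}\label{sec:pyramids}

Let $k\ge4$, $c=\cos\frac\pi k$, $s=\sin\frac\pi k$, and $\varphi_i=\frac{2\pi i}k$. The pyramid with apex $(0,0,1/s)$ and base vertices $\frac1c(\cos\varphi_i,\sin\varphi_i,0)$ is a Koebe polyhedron. For this pyramid,
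\[
v_0=\frac1c(0,0,1,s),\qquad v_i=\frac1s(\cos\varphi_i,\sin\varphi_i,0,c)\quad(1\le i\le k),
\]
and the normal vector of the base is $f=(0,0,-1,0)$. We write the points of $\HH^3$ as
\[
p=(\cosh\delta\sinh\theta\cos\varphi,\ \cosh\delta\sinh\theta\sin\varphi,\ \sinh\delta,\ \cosh\delta\cosh\theta),\qquad\theta\ge0,
\]
and put $h=\tanh\delta$.

The base of $P_p$ has area $\frac1{\cosh\delta}\sum_{i=1}^k1/a_i$. The component of $f$ in $p^\perp$ has length $\cosh\delta$, so the height of $P_p$ is $1/(c\,a_0\cosh\delta)$. Consequently,
\begin{equation}\label{eq:pyramid}
W=\frac s3\cdot\frac{(1-h^2)^2}{s\cosh\theta-h}\sum_{i=1}^k\frac1{c\cosh\theta-\sinh\theta\cos(\varphi-\varphi_i)},
\end{equation}
and all denominators are positive on $\Omega$. Suppose that $p\in\Omega$ is a critical point of $W$.

\subsection{The three equations}

The equation $\partial_hW=0$ reads $4h(s\cosh\theta-h)=1-h^2$. It gives $h>0$ and
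\[
s\cosh\theta=\frac{1+3h^2}{4h}\ge\frac{\sqrt3}2>s,
\]
so $\theta>0$. Set
\[
K=\frac{s\cosh\theta}{s\cosh\theta-h}=\frac{1+3h^2}{1-h^2}>1,\qquad m=\frac{2K-3}{K^2},\qquad\xi=c\coth\theta .
\]
Then
\[
1+m=\frac{(K-1)(K+3)}{K^2}=\frac{16h^2}{(1+3h^2)^2}=\frac1{s^2\cosh^2\theta},\qquad 1-3m=\Bigl(1-\frac3K\Bigr)^2 .
\]
Hence $-1<m\le\frac13$. Since $\cosh^{-2}\theta=1-c^2/\xi^2$, we also have
\begin{equation}\label{eq:xim}
\xi^{-2}=1-\kappa m,\qquad\text{where }\kappa=s^2/c^2\le1 .
\end{equation}

Let $T$ be the Chebyshev polynomial defined by $T(\cos\alpha)=\cos k\alpha$. Since $\prod_i(\xi-\cos(\varphi-\varphi_i))=2^{1-k}(T(\xi)-\cos k\varphi)$, the sum in (\ref{eq:pyramid}) equals
\[
\frac1{\sinh\theta}\cdot\frac{T'(\xi)}{T(\xi)-\cos k\varphi},
\]
and both $T'(\xi)$ and $T(\xi)-\cos k\varphi$ are positive. So $\partial_\varphi W=0$ yields $\epsilon:=\cos k\varphi\in\{1,-1\}$.

We have $d\xi/d\theta=-(\xi^2-c^2)/c$. Thus the equation $\partial_\theta\log W=0$, multiplied by $c\xi$, becomes
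\begin{equation}\label{eq:theta}
\xi(\xi^2-c^2)\Bigl(\frac{T'}{T-\epsilon}-\frac{T''}{T'}\Bigr)=\xi^2+Kc^2,
\end{equation}
where $T$ and its derivatives are evaluated at $\xi$.

\subsection{Reduction to one variable}

The identities $(\xi^2-1)T'^2=k^2(T^2-1)$ and $(\xi^2-1)T''=k^2T-\xi T'$ give
\[
(\xi^2-1)\Bigl(\frac{T'}{T-\epsilon}-\frac{T''}{T'}\Bigr)=\xi+\frac{\epsilon k^2}{T'} .
\]
Multiply (\ref{eq:theta}) by $1-\xi^{-2}$, which equals $\kappa m$ by (\ref{eq:xim}). We obtain
\[
\frac{\epsilon k^2(\xi^2-c^2)}{\xi T'}=s^2(Km-1)=s^2\Bigl(1-\frac3K\Bigr).
\]
After squaring, this becomes
\begin{equation}\label{eq:Gamma}
\Gamma=1-3m,\qquad\text{where }\Gamma=\Bigl(\frac{k^2(\xi^2-c^2)}{s^2\xi\,T'(\xi)}\Bigr)^2 .
\end{equation}

The zeros $\cos\frac{j\pi}k$, $1\le j\le k-1$, of $T'$ are symmetric about $0$, and $T'(1)=k^2$. Hence
\[
T'(\xi)^2=k^4\prod_{j=1}^{k-1}\frac{\xi^2-\cos^2(j\pi/k)}{\sin^2(j\pi/k)} .
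\]
The factors with $j=1$ and $j=k-1$ cancel in $\Gamma$, and by (\ref{eq:xim}),
\[
\Gamma=\Gamma(m)=(1-\kappa m)^{k-2}\prod_{j=2}^{k-2}\Bigl(1+\kappa m\cot^2\frac{j\pi}k\Bigr)^{-1}.
\]
Here $\kappa\cot^2(j\pi/k)<1$. So on $[-1,\frac13]$ every factor is a positive, nonincreasing, convex function of $m$, and the first one has positive second derivative because $k\ge4$. It follows that $\Gamma$ is strictly convex on this interval.

Clearly $\Gamma(0)=1$. The value $m=-1$ corresponds to $\xi=c$, where $T'(c)=0$ and $T''(c)=k^2/s^2$. Letting $\xi\to c$ in the definition of $\Gamma$, we find $\Gamma(-1)=4$. Thus $m=-1$ and $m=0$ solve (\ref{eq:Gamma}), and by strict convexity there are no other solutions. As $m>-1$, we conclude that $m=0$.

Then $K=\frac32$ and $\xi=1$, and $\epsilon=-1$ because $T(\xi)>\epsilon$. Using $T''(1)=k^2(k^2-1)/3$, equation (\ref{eq:theta}) turns into $s^2(k^2+2)/6=1+\frac32c^2$, that is,
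\[
(k^2+11)\sin^2\frac\pi k=15 .
\]
The left-hand side is $13.5$ for $k=4$, and is less than $\frac{36}{25}\pi^2<15$ for $k\ge5$. This contradiction proves Theorem~\ref{thm:pyramids}.

\section{A necessary condition for exceptional classes}\label{sec:tree}

By a \emph{cut} we mean the set of edges joining a nonempty proper subset of the vertices to its complement. The words heaviest and lightest refer to the weights $b(e)$, and ties are allowed. The goal of this section is the following lemma.

\begin{lem}\label{lem:tree}
If the class of $P$ is exceptional, then the edge graph of $P$ has a spanning tree $\TT$ with the following properties.
\begin{itemize}
\item[(i)] Every heaviest edge of every cut belongs to $\TT$.
\item[(ii)] No lightest edge of any cycle belongs to $\TT$.
\item[(iii)] We have $\sigma(e)\ge3$ if $e\in\TT$, and $\sigma(e)\le3$ if $e\notin\TT$.
\end{itemize}
\end{lem}

First we prove an elementary variant of the Mountain Pass Theorem \cite{AR}. Given a function $\psi$, we call a path \emph{ascending} if it is constant or $\psi$ is strictly increasing along it.

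\begin{lem}\label{lem:pass}
Let $X$ be a compact metric space, $\psi:X\to\RR$ a continuous function, $A_1,A_2\subset X$ disjoint closed sets, and $\gamma\in\RR$. Assume that every $q\in X$ with $\psi(q)>\gamma$ has a neighborhood $U_q$ of one of the following types:
\begin{itemize}
\item[(1)] every point of $U_q$ starts an ascending path that ends in $A_1$;
\item[(2)] every point of $U_q$ starts an ascending path that ends in $A_2$;
\item[(3)] there is a point $q'$ with $\psi(q')>\psi(q)$ such that every point of $U_q$ starts an ascending path that ends at $q'$.
\end{itemize}
Assume also that $U_q$ is of type $(\nu)$ whenever $q\in A_\nu$. Then no path in $\{\psi>\gamma\}$ joins $A_1$ to $A_2$.
\end{lem}

\begin{proof}
Suppose that there is such a path. Let $\lambda>\gamma$ be the supremum of $\min\psi$ over all paths from $A_1$ to $A_2$, and let $X_\lambda=\{\psi\ge\lambda\}$. Let $Z_\nu$ be the set of points joined to $A_\nu$ by a path in $\{\psi>\lambda\}$. By the choice of $\lambda$, $Z_1\cap Z_2=\emptyset$. Let $Y_\nu$ be the set of points of $X_\lambda$ that start an ascending path ending in $A_\nu\cup Z_\nu$. Note that $Y_\nu\cap\{\psi>\lambda\}=Z_\nu$.

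Let $q\in Y_1$. We claim that $U_q\cap X_\lambda\subset Y_1$. This is clear if $q\in A_1$. Otherwise $U_q$ contains a point $r\in Z_1$, namely $q$ itself or a nearby point of its ascending path. Then $U_q$ is not of type (2), and if it is of type (3), then $q'\in Z_1$. The claim follows. By symmetry, both $Y_1$ and $Y_2$ are open in $X_\lambda$.

They are also disjoint. Indeed, if $q\in Y_1\cap Y_2$ and, say, $q\notin A_1$, then the point $r$ above lies in $Z_1\cap Y_2=Z_1\cap Z_2$, which is impossible.

Next, they cover $X_\lambda$. Otherwise, let $q$ maximize $\psi$ on the compact set $X_\lambda\setminus(Y_1\cup Y_2)$. Then $U_q$ is of type (3), and $q'\in Z_1\cup Z_2$ by maximality. This gives $q\in Y_1\cup Y_2$, a contradiction.

Thus $A_1\cup Y_1$ and $A_2\cup Y_2$ are disjoint compact sets covering $X_\lambda$. Choose disjoint open neighborhoods of them. By compactness, these cover $\{\psi\ge\lambda-\varepsilon\}$ for some $\varepsilon>0$. So no path in this set joins $A_1$ to $A_2$, contrary to the definition of $\lambda$.
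\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
By Lemma~\ref{lem:gradient}, $W$ has no critical point. By (\ref{eq:smallgrad}), none of the analytic functions $\Lambda_e$ is constant. Hence $\Lambda_e(u)-\Lambda_e(0)$ is nonzero and has constant sign for small $u>0$. Let $\TT$ be the set of edges for which this sign is negative. Then (iii) follows from (\ref{eq:saddle}). It suffices to prove (i) and (ii), since they imply that $\TT$ meets every cut and contains no cycle.

We compactify $\overline D$ as follows. For each edge $e$, we use the coordinates $(x,y,u)$ of the picture of $e$ and add the rectangle $R_e=R\times\{u=0\}$. The result is a compact metrizable space $X$. Let $\hat V_i$ and $\hat F_j$ be the closures of $V_i\cap\overline D$ and $F_j\cap\overline D$ in $X$. The sets $\hat V_i$ are pairwise disjoint, and so are the sets $\hat F_j$. We use three facts.
\begin{itemize}
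\item Near a point of $V_i\cap\overline D$, the function $1/W$ is $a_i$ times a positive smooth function. This follows from (\ref{eq:simplex}).
\item The function $1/W$ extends continuously to $X$, and vanishes exactly on the sets $\hat V_i$. On $R_e$ it equals $3(1-x^2)/(8b(e))$. This follows from the first fact and Lemma~\ref{lem:expansion}.
\item At a point $q\in F_j\cap\Omega$, the vector $\grad W$ points strictly into the half space $\{g_j>0\}$. Indeed, the plane of the $j$th face of $P_q$ passes through the origin with inner normal $-f_j=\grad g_j$, and $\cm_3(P_q)$ is an interior point of $P_q$.
\end{itemize}

\emph{Proof of} (i). Suppose that $e\notin\TT$ is a heaviest edge of a cut. Let $A_1$ and $A_2$ be the unions of the sets $\hat V_i$ over the two sides of the cut. Fix a small $u>0$ and a number $\omega$ with
\[
\tfrac83b(e)<\omega<W(p_e(u)).
\]
By Remark~\ref{rem:saddle}, the segment through $p_e(u)$ parallel to the $x$-axis joins $A_1$ to $A_2$, and $W>\omega$ on it. We get a contradiction by checking the hypotheses of Lemma~\ref{lem:pass} for $\psi=-1/W$ and $\gamma=-1/\omega$. Let $q\in X$ satisfy $W(q)>\omega$, where the value $\infty$ is allowed.

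Let $q\in\overline D$ lie on no $V_i$. By the third fact, a short geodesic from $q$ in the direction of $\grad W$ ends at a point $q'\in D$. The geodesic segments from the nearby points of $\overline D$ to $q'$ lie in $\overline D$ and are ascending. So $q$ has a neighborhood of type (3).

Let $q\in V_i\cap\overline D$. From the nearby points of $\overline D$, drop perpendiculars to $V_i$. They are ascending by the first fact. They stay in $\overline D$, because any $F_j$ through $q$ is orthogonal to $V_i$.

Let $q\in R_{e'}$ for some edge $e'$. If $x(q)\neq0$, then by (\ref{eq:expansion}), from all nearby points the segments parallel to the $x$-axis that lead to the nearer of the sides $x=\pm1$ are ascending. If $x(q)=0$, then $\frac83b(e')=W(q)>\frac83b(e)$. So $e'$ is not in the cut, and the sides $x=\pm1$ belong to the same set $A_\nu$. Since $\log W$ is strictly convex in $x$, every nearby point starts an ascending segment to one of them. This proves (i).

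\emph{Proof of} (ii). Suppose that $e\in\TT$ is a lightest edge of a cycle. The cycle divides the faces of $P$ into two families. For $\nu=1,2$, let $A_\nu$ be the union of the sets $\hat F_j$ over the $\nu$th family, together with the rectangles $R_{e'}$ of those edges whose two faces both belong to this family. These are disjoint closed sets. Fix a small $u>0$ and a number $\omega$ with
\[
W(p_e(u))<\omega<\tfrac83b(e).
\]
By Remark~\ref{rem:saddle}, the segment through $p_e(u)$ parallel to the $y$-axis joins $A_1$ to $A_2$, and $W<\omega$ on it. This time we apply Lemma~\ref{lem:pass} with $\psi=1/W$ and $\gamma=1/\omega$. Let $W(q)<\omega$; then $q$ lies in no $\hat V_i$.

If $q\in D$, we obtain a neighborhood of type (3) as before, using $-\grad W$. If $q\in F_j\cap\overline D$, then by the third fact the perpendiculars from the nearby points to $F_j$ are ascending.

If $q\in R_{e'}$, then $\frac83b(e')\le W(q)<\frac83b(e)$. So $e'$ is not on the cycle, and $R_{e'}$ lies in some $A_\nu$, together with the sides $y=\pm b(e')$. The nearby points with $u=0$ are in $A_\nu$. Those with $u>0$ start an ascending segment to one of these two sides, since $\log W$ is strictly concave in $y$. Thus Lemma~\ref{lem:pass} again gives a contradiction, and (ii) follows.
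\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, the class of $P$ is assumed to be exceptional, and $\TT$ is the tree given by Lemma~\ref{lem:tree}. The references (i)--(iii) are to that lemma. Since $\sigma(e)>b(e)^2$, property (iii) shows that every edge of weight at least $\sqrt3$ belongs to $\TT$.

\subsection{Vertices of degree three and simple polyhedra}\label{subsec:simple}

Let $e'$ be an edge with endpoints $i,i'$ and faces $j,j'$. The picture of $e'$ shows that $g_j+g_{j'}=b(e')(a_i+a_{i'})$ on $\HH^3$. Evaluate this identity in the picture of another edge $e$, and let $t\to\infty$. By (\ref{eq:hemisphere}),
\begin{equation}\label{eq:weights}
b(e')=\frac{1/\rho_j+1/\rho_{j'}}{1/r_i+1/r_{i'}},
\end{equation}
where a line is regarded as a circle of infinite radius.

In particular, let $e$ and $e'$ be two edges at a vertex of degree $3$. In the picture of $e$, one endpoint and one face of $e'$ are represented by lines. The other face has radius $b(e)$. The other endpoint has some radius $r\le1$, and $r=1$ exactly when the face containing both edges is a triangle. So (\ref{eq:weights}) gives
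\begin{equation}\label{eq:corner}
b(e)b(e')\le1,\quad\text{with equality if and only if $e$ and $e'$ lie on a triangular face.}
\end{equation}

Call a vertex \emph{stacked} if it has degree $3$ and its three faces are triangles.

\begin{lem}\label{lem:stacked}
A polyhedron in an exceptional class has no stacked vertex.
\end{lem}

\begin{proof}
By (\ref{eq:corner}), the three edges at a stacked vertex have weight $1$. They form a cut, so by (i) they all belong to $\TT$. By (iii) and (\ref{eq:sbound}), their other endpoints have degree $3$. Then $P$ is a tetrahedron. But the regular tetrahedron shows that this class is not exceptional.
\end{proof}

Now we prove (b). Let $P$ be simple. In the picture of any edge $e$, the points $(\pm1,0)$ are the centers of two nonoverlapping face circles of radius $b(e)$. Hence $b(e)\le1$. Since $\sigma(e)=3b(e)^2$, every edge of $\TT$ has weight $1$ by (iii). Take two edges of $\TT$ with a common vertex. By (\ref{eq:corner}), they lie on a triangular face, and its third edge also has weight $1$. So they are lightest edges of a cycle, which contradicts (ii).

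\subsection{Simplicial polyhedra}\label{subsec:simplicial}

Let $P$ be simplicial. By Lemma~\ref{lem:stacked}, all its vertices have degree at least $4$. We will show that the tree $\TT$ does not branch enough to account for its leaves.

Let $v$ be a vertex with edges $e_1,\dots,e_d$ in cyclic order, and write $b_i=b(e_i)$. Work in the picture of $e_1$. For $2\le i\le d$, let $m_i^{-2}$ be the radius of the circle of the other endpoint of $e_i$, where $m_i>0$. Put $m_1=m_{d+1}=0$. We have $m_2=m_d=1$. Two consecutive ones of these circles touch each other and the line of $v$, so their points of contact with the line are at distance $2/(m_im_{i+1})$. Thus the face between $e_i$ and $e_{i+1}$ has radius $1/(m_im_{i+1})$. From this and (\ref{eq:weights}),
\begin{equation}\label{eq:recurrence}
b_1=\sum_{i=2}^{d-1}\frac1{m_im_{i+1}},\qquad b_im_i=m_{i-1}+m_{i+1}\quad(2\le i\le d).
\end{equation}
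This is the recurrence for the cross ratio parameters of a circle packing; cf.\ \cite{KMT}.

\smallskip
\emph{Step 1. At a vertex of degree at least $6$, among any five consecutive edges there is one in $\TT$.}

Label the five edges $e_2,\dots,e_6$. By (\ref{eq:recurrence}),
\[
\sum_{l=1}^5\bigl(b_{l+1}-\sqrt3\bigr)\,m_{l+1}\sin\frac{l\pi}6=\frac{m_1+m_7}2\ge0 .
\]
So one of them has weight at least $\sqrt3$.

\smallskip
\emph{Step 2. Every leaf $v$ of $\TT$ has degree $5$ in $P$, and is the endpoint of two edges $e\notin\TT$ with $b(e)>1.61$ and $s(e,v)>0.12$.}

Let $e_1$ be the edge of $\TT$ at $v$. By Step~1 we have $d\le5$, and by (i) we have $b_1>b_i$ for all $i\neq1$. If $d=4$, then (\ref{eq:recurrence}) gives $b_1=2/m_3=b_3$, which is impossible. So $d=5$, and
\[
b_3b_4=\frac{(1+m_4)(1+m_3)}{m_3m_4}=1+b_1>1+\max\{b_3,b_4\}.
\]

Let $e\in\{e_3,e_4\}$ and $b=b(e)$; note that $b<\sqrt3$. In the picture of $e$, the three face circles at $v$ have radii of the form $\alpha,\alpha\beta,\beta$, with sum $b$. If $\alpha\beta\ge b/4$, then $b\ge\sqrt b+b/4$, and so $b\ge\frac{16}9>\sqrt3$. Hence $\zeta=\alpha\beta/b<\frac14$. The function $\zeta^3+\frac14(1-\zeta)^3$ is decreasing on $[0,\frac13]$, so
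\[
s(e,v)\ge\zeta^3+\frac{(1-\zeta)^3}4\ge\frac{31}{256}>0.12 .
\]
Now (iii) gives $b^2<3/1.12$, so $\max\{b_3,b_4\}<1.637$. Therefore $\min\{b_3,b_4\}>1+1/1.637>1.61$, as required.

\smallskip
We say that each of the two edges found in Step~2 is \emph{marked at} its endpoint different from $v$.

\smallskip
\emph{Step 3. If $e$ is marked at $w$, then $w$ has degree at least $8$ in $P$ and at least $3$ in $\TT$. Moreover, the two edges next to $e$ at $w$ belong to $\TT$.}

By (iii) and Step~2,
\[
s(e,w)<\frac3{1.61^2}-1.12<\frac1{25}.
\]
By (\ref{eq:sbound}), the degree of $w$ is at least $8$. In the picture of $e$, each of the radii $\rho$ appearing in $s(e,w)$ satisfies $\rho^3<1.637^3/25<3^{-3/2}$. By (\ref{eq:weights}), the weights of the two edges next to $e$ at $w$ are reciprocals of such radii. So these weights exceed $\sqrt3$, and both edges belong to $\TT$. Apart from these two and $e$, there are at least five consecutive edges at $w$. By Step~1, one of them is also in $\TT$.

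\smallskip
\emph{Step 4. Counting the marks.}

Let $\tau_w$ be the degree of $w$ in $\TT$, and let $\mu_w$ be the number of edges marked at $w$. Suppose that $\mu_w>0$. By Step~3, $\tau_w\ge3$, and each edge marked at $w$ lies alone between two consecutive edges of $\TT$ at $w$. Hence $\mu_w\le\tau_w$. If $\tau_w=3$, equality would force $w$ to have degree $6$, so $\mu_w\le2$. In all cases, $\mu_w\le2(\tau_w-2)$.

The number of leaves of $\TT$ is $L=2+\sum_{\tau_w\ge3}(\tau_w-2)$, and each leaf produces two marks. Thus
\[
2L=\sum_w\mu_w\le2\sum_{\tau_w\ge3}(\tau_w-2)=2L-4,
\]
a contradiction. This proves (a).

\subsection{Almost all polyhedra}\label{subsec:almostall}

By Lemma~\ref{lem:stacked}, to prove (c) it is enough to show that the classes without stacked vertices are exponentially rare. We use the standard counting argument for submaps (cf.\ \cite{BGR}).

By Steinitz's theorem, combinatorial classes correspond to simple $3$-connected planar maps. A class with $N$ edges gives between $1$ and $4N$ rooted maps, so we may count rooted maps instead. Let $M_N$ be the number of these maps with $N$ edges, and let $M_N^*$ be the number of those without a stacked vertex. By Tutte's enumeration \cite{Tutte}, $M_N=4^{N+o(N)}$.

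Take a map counted by $M_N^*$. It has more than $N/3$ faces; choose $l$ of them. In each chosen face, pick three consecutive vertices $w_1,w_2,w_3$ by some fixed rule. Add a vertex $x$ joined to all three, and then add a vertex $y$ inside the triangle $w_1w_2x$, joined to its three corners. The result is a rooted $3$-connected map with $N+6l$ edges.

The vertices $x,w_1,w_2,w_3$ now have degree at least $4$. Every other old vertex keeps its degree and the sizes of its faces. So the stacked vertices of the new map are exactly the $l$ vertices $y$. We can recover the original map and the chosen faces once we know, for each $y$, which of its three neighbors is $x$. Therefore
\[
M_N^*\Bigl(\frac N{3l}\Bigr)^l\le M_N^*\binom{\lceil N/3\rceil}{l}\le3^lM_{N+6l}.
\]
With $l=\lfloor10^{-5}N\rfloor$ we obtain
\[
\frac{M_N^*}{M_N}\le\bigl(9\cdot4^6\cdot10^{-5}\bigr)^l\,4^{o(N)}\le0.37^l\,4^{o(N)} .
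\]
This proves (c), and completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks and open questions}\label{sec:remarks}

\begin{rem}
Problem~2 of \cite{Langi} asks whether the centered polyhedra in Theorem~\ref{thm:Langi} are unique up to isometry. This fails for $\cm_0$, and also for $\cm_3$. For every $\alpha>0$, the points $(\pm\alpha,0,1)$ and $(0,\pm2/\alpha,-1)$ are the vertices of a Koebe tetrahedron with $\cm_0=\cm_3=o$. For $\alpha\ge\sqrt2$ these tetrahedra are pairwise noncongruent.
\end{rem}

\begin{rem}
The polyhedra constructed in Section~\ref{sec:equilibria} are long and thin. The chosen edge has length of order $t$, while the volume tends to $\frac83b(e)$. In an exceptional class, some degeneration as $\varepsilon\to0$ is unavoidable: by Lemma~\ref{lem:gradient}, $|\cm_3(P_p)|$ is bounded away from zero on every compact subset of $\Omega$.
\end{rem}

The condition in Lemma~\ref{lem:tree} can be checked directly from the circle pattern of a class. We have proved only that it is necessary.

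\begin{prob}
Determine all exceptional classes. In particular, is there an exceptional class that is not a pyramid? Is every class that has a spanning tree as in Lemma~\ref{lem:tree}, with strict inequalities in (iii), exceptional?
\end{prob}

\begin{prob}
Does every polyhedron in an exceptional class have both a triangular face and a vertex of degree $3$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P.H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{BGR} E.A. Bender, Z.-C. Gao and L.B. Richmond, \emph{Submaps of maps. I. General 0--1 laws}, J. Combin. Theory Ser. B \textbf{55} (1992), 104--117.

\bibitem{BS} G.R. Brightwell and E.R. Scheinerman, \emph{Representations of planar graphs}, SIAM J. Discrete Math. \textbf{6} (1993), 214--229.

\bibitem{balancing} G. Domokos, F. Kov\'acs, Z. L\'angi, K. Reg\H{o}s and P.T. Varga, \emph{Balancing polyhedra}, Ars Math. Contemp. \textbf{19} (2020), 95--124.

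\bibitem{Izmestiev} I. Izmestiev, \emph{Fitting centroids by a projective transformation}, arXiv:1409.6176.

\bibitem{Klartag} B. Klartag, \emph{Isotropic constants and Mahler volumes}, Adv. Math. \textbf{330} (2018), 74--108.

\bibitem{KMT} S. Kojima, S. Mizushima and S.P. Tan, \emph{Circle packings on surfaces with projective structures}, J. Differential Geom. \textbf{63} (2003), 349--397.

\bibitem{Langi} Z. L\'angi, \emph{Centering Koebe polyhedra via M\"obius transformations}, Groups Geom. Dyn. \textbf{15} (2021), 197--221. Problem numbers refer to arXiv:1804.07572.

\bibitem{LV} Z. L\'angi and P.L. V\'arkonyi, \emph{Centroids and equilibrium points of convex bodies}, arXiv:2407.19177.

\bibitem{Schramm} O. Schramm, \emph{How to cage an egg}, Invent. Math. \textbf{107} (1992), 543--560.

\bibitem{Springborn} B.A. Springborn, \emph{A unique representation of polyhedral types. Centering via M\"obius transformations}, Math. Z. \textbf{249} (2005), 513--517.

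\bibitem{TT} S. Tabachnikov and E. Tsukerman, \emph{Circumcenter of mass and generalized Euler line}, Discrete Comput. Geom. \textbf{51} (2014), 815--836.

\bibitem{Tutte} W.T. Tutte, \emph{A census of planar maps}, Canad. J. Math. \textbf{15} (1963), 249--271.

\end{thebibliography}

\end{document}
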